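# An Oka principle for analytic discs, and envelopes of holomorphy of mapping spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a Riemann domain over an arbitrary complex manifold and $\widehat D$ its pseudoconvex hull. Over a Stein manifold, $\widehat D$ is the envelope of holomorphy. We prove that every compact family of continuous discs in $\widehat D$ with boundaries in $D$ can be deformed, with fixed centres, to a family of analytic discs. We deduce that for every domain $D$ over a Stein manifold, the envelope of holomorphy of each component of a mapping space $\operatorname{Map}(S,D)$ is an explicit covering of a component of $\operatorname{Map}(S,\widehat D)$. We also identify $\widehat D$ with a space of homotopy classes of discs, and determine the weak homotopy type of the space of analytic discs attached to a strongly pseudoconvex boundary.

## 1. Introduction

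Let $\Delta$ be the unit disc, $\mathbb T=\partial\Delta$ and $I=[0,1]$. Let $X$ be a connected complex manifold. A *domain over* $X$ is a connected Hausdorff space with a local homeomorphism to $X$. An *analytic disc* is a continuous map $\overline\Delta\to X$ that is holomorphic in $\Delta$. Analytic discs form a space $\mathcal A_X$; they need not be immersed. All spaces of discs carry the uniform topology. A *family* is a continuous map from a compact metric space, usually denoted $P$.

A domain $Y\to X$ is *pseudoconvex* if it satisfies the continuity principle: for every path $t\mapsto f_t$ in $\mathcal A_X$, each continuous lift to $Y$ of $(t,\zeta)\mapsto f_t(\zeta)$ over $(\{0\}\times\overline\Delta)\cup(I\times\mathbb T)$ extends to a continuous lift over $I\times\overline\Delta$.

Fix a domain $p:D\to X$. Its *pseudoconvex hull* is a pseudoconvex domain $\widehat D$ with a map $\iota:D\to\widehat D$ over $X$, through which every map over $X$ from $D$ to a pseudoconvex domain factors. If $X$ is Stein, a domain over $X$ is pseudoconvex exactly when it is Stein, and $\widehat D$ is the envelope of holomorphy of $D$ (Oka, Docquier–Grauert [DG], Rossi [Ro]).

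Let $\mathcal C$ be the space of continuous maps $f:\overline\Delta\to X$ equipped with a continuous lift $\partial f:\mathbb T\to D$ of $f|_{\mathbb T}$. Let $\mathcal A\subset\mathcal C$ consist of the analytic discs, and let $\mathcal A^0$ be the path component of $\mathcal A$ containing the constant discs. The *centre map* is $c(f)=f(0)$. A *centre-homotopy* is a homotopy of discs, or of families of discs, during which the centres do not move.

### Results

**Theorem A (Oka principle).** *For a domain $D$ over a connected complex manifold $X$, the following are equivalent.*

1. *The projection $\widehat D\to X$ is a covering, for instance $X=\widehat D$.*
2. *Every family $f:P\to\mathcal C$ that maps a closed set $Q\subset P$ into $\mathcal A$ is centre-homotopic in $\mathcal C$, relative to $Q$, to a family in $\mathcal A$.*
3. *The centre map $c:\mathcal A\to X$ is a Serre fibration.*

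*In that case $\mathcal A\hookrightarrow\mathcal C$ is a weak homotopy equivalence, and so is its restriction over each centre.*

**Theorem B.** *For every domain $D$ over a connected complex manifold, the quotient of $\mathcal A^0$ by centre-homotopy in $\mathcal A^0$ is Hausdorff and is the pseudoconvex hull $\widehat D$. The quotient map is a Serre fibration.*

Now let $D$ be a domain over a Stein manifold $M$. Let $S$ be a compact smooth manifold, possibly with boundary, and let $A\subset S$ be closed. Fix a regularity class $C^\ell$ $(\ell=0,1,\dots)$ or $W^{\ell,r}$ $(\ell=1,2,\dots,\ 1\le r<\infty,\ \ell r>\dim S)$. For the class $C^0$, $S$ may be any compact metric space. Fix any map $x_0:S\to D$ of this class.

For $Y=D,\widehat D,M$, the maps $S\to Y$ of the given class that agree on $A$ with the image of $x_0$ form a complex Banach manifold [L1, L2]. Let $\mathcal F(Y)$ be the component containing the image of $x_0$. The maps $\mathcal F(D)\to\mathcal F(\widehat D)\to\mathcal F(M)$ are locally biholomorphic. Let $\mathcal E\to\mathcal F(\widehat D)$ be the covering corresponding to
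$$\Gamma=\operatorname{image}\bigl(\pi_1\mathcal F(D)\to\pi_1\mathcal F(\widehat D)\bigr),$$
and let $j:\mathcal F(D)\to\mathcal E$ be the canonical lift.

**Theorem C.** *The covering $\mathcal E$ is the envelope of holomorphy of $\mathcal F(D)$. That is:*

- *(a) Every holomorphic map from $\mathcal F(D)$ to a Banach space has the form $\widetilde F\circ j$ with $\widetilde F$ holomorphic on $\mathcal E$.*
- *(b) Holomorphic functions separate the points of $\mathcal E$.*
- *(c) If $j':\mathcal F(D)\to\mathcal R$ is a map of domains over $\mathcal F(M)$, and every holomorphic function on $\mathcal F(D)$ extends to $\mathcal R$, then $j$ is the composite of $j'$ with a map $\mathcal R\to\mathcal E$ over $\mathcal F(M)$.*

Thus all holomorphic functions on $\mathcal F(D)$ extend to $\mathcal F(\widehat D)$ if and only if $\Gamma=\pi_1\mathcal F(\widehat D)$. For null-homotopic based maps of the sphere $S^m$, this says that $\pi_{m+1}(D)\to\pi_{m+1}(\widehat D)$ is onto.

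**Theorem D.** *Let $\Omega$ be a relatively compact, smoothly bounded, strongly pseudoconvex domain in a Stein manifold of dimension at least $2$. Let $\mathcal P$ be the space of nonconstant analytic discs in $\overline\Omega$ with boundary in $\partial\Omega$. The inclusion of $\mathcal P$ into the space of all continuous maps $(\overline\Delta,\mathbb T)\to(\overline\Omega,\partial\Omega)$ is a weak homotopy equivalence.*

### Earlier results

Lempert [L1], extending work of Greenfield, treated connected complements $D=M\setminus K$ of compact sets in Stein manifolds of dimension at least $2$, with $x_0$ constant. He proved analytic continuation along all paths in $\mathcal F(M)$, assuming when $A\neq\emptyset$ that a proper disc through the base point avoids $K$. He identified the monodromy group with $\Gamma$ for regularity classes contained in a Hilbertian Sobolev class, and left continuous maps open. His main tool, [L1, Theorem 4.1], is the fibration property in Theorem A for strongly pseudoconvex shells.

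Theorem C removes all these restrictions and applies to arbitrary domains. Later work includes Hartogs-type theorems for Sobolev loop spaces [AI, An] and a monodromy theorem for bounded functions on spaces of continuous maps [L3].

For general domains in Stein manifolds, the strongest earlier result I know is Jöricke's [J]. She described the envelope of holomorphy as the quotient of the immersed discs in $\mathcal A^0$ by a recursively generated equivalence relation, a priori coarser than centre-homotopy. She also showed that every loop in $D$ contractible in $\widehat D$ is homotopic to the boundary of an analytic disc. Theorems A and B treat families with any number of parameters, need no Stein hypothesis, and show that centre-homotopy suffices.

For Stein fillings, Jöricke notes in [J, §1] the lack of a satisfactory description of homotopies through loops bounding analytic discs. Theorem D gives one in the uniform topology.

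Lárusson and Poletsky [LP] introduced the quotient by centre-homotopy and left open whether it is Hausdorff. Theorem B settles this for the component of the constant discs. Dharmasena and Poletsky [DP] compare holomorphic and topological homotopy classes of discs, chiefly for complements of analytic sets.

### Method

Theorem A is a complex counterpart of the fundamental lemma of convex integration [Gr], in which points of a convex hull are represented as averages of loops. The main new step is Proposition 4.1, which glues local families of discs by a partition of unity. We divide the circle into arcs whose lengths are the weights of the partition, and attach the $i$th family along the $i$th arc. An almost real holomorphic function, vanishing at the division points, runs all the families back to their common initial value there. The dendrites of [J] are a precursor of this device.

## 2. Preliminaries

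Give $X$ a complete Hermitian metric and pull it back to all domains over $X$. Write $d$ for distance. We use two elementary facts about a domain $Y\to X$.

**(L1)** A lift of a map from a connected space is determined by one value. If $h:P\times I\to X$ is continuous and each path $h(a,\cdot)$ lifts, with initial point continuous in $a$, then these lifts form a continuous map.

**(L2)** For compact $L\subset Y$ there is $\varepsilon>0$ with the following property. If $g$ is a continuous map into $L$, then every continuous map $\varepsilon$-close to its projection has a unique lift $\varepsilon$-close to $g$, and this lift is continuous.

Whenever we perturb discs in $\mathcal C$, we give them the boundary lifts supplied by (L2).

Write $f^{(k)}(\zeta)=f(\zeta^k)$, and likewise for the boundary lift. Write $\simeq$ for centre-homotopy in $\mathcal A$. Taking powers is continuous, fixes constant discs, and preserves centres, the relation $\simeq$, and $\mathcal A^0$. A *disc lift* of a map $h$ into $X$ is a continuous map $H$ into $\mathcal A$ with $cH=h$.

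By [F, Theorem 1.2], the graph of any $f\in\mathcal A_X$ has a neighbourhood in $\mathbb C\times X$ that is fibrewise biholomorphic to an open subset of $\mathbb C\times\mathbb C^n$, where $n=\dim X$. Hence $f$ has a *tube*. This is a continuous map $\Theta:\overline\Delta\times\mathbb B^n\to X$, holomorphic in the interior, such that $\Theta(\cdot,0)=f$ and each $\Theta_w=\Theta(w,\cdot)$ is an open holomorphic embedding. We put $\theta_w=\Theta_w^{-1}$.

A tube identifies a neighbourhood of $f\in\mathcal A$ with a ball in the Banach space $\mathcal A_{\mathbb C^n}$, and $c$ with evaluation at $0$. Call such a neighbourhood a *box*. It follows that $\mathcal A$ is a metrizable Banach manifold, and that $c$ is open and has local sections through every disc. Two families in one box with the same centres are centre-homotopic.

**Lemma 2.1.** *Given a compact $K\subset\mathcal A_X$ and $\eta>0$, there is $\varepsilon>0$ with the following properties.*

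*(a) There is a continuous map $T(f,x)\in\mathcal A_X$, defined for $f\in K$ and $d(x,f(0))<\varepsilon$, such that $T(f,x)$ is $\eta$-close to $f$, $T(f,x)(0)=x$, and $T(f,f(0))=f$.*

*(b) Let $k\ge1$ be arbitrary. If families $f:P\to K$ and $g:P\to\mathcal A_X$ have the same centres and $g$ is $\varepsilon$-close to $f^{(k)}$, then there is a centre-homotopy of analytic discs from $g$ to $f^{(k)}$ that stays $\eta$-close to $f^{(k)}$.*

*The same holds with $\mathcal A$ in place of $\mathcal A_X$.*

*Proof.* Choose tubes $\Theta^1,\dots,\Theta^m$ and continuous $\chi_i:K\to I$ with $\max_i\chi_i=1$, such that $f(w)\in\Theta^i_w(\frac12\mathbb B^n)$ for $f\in\operatorname{supp}\chi_i$ and all $w$.

For (a), put $f_0=f$ and define successively
$$\theta^i_wf_i(w)=\theta^i_wf_{i-1}(w)+\chi_i(f)\bigl(\theta^i_0x-\theta^i_0f_{i-1}(0)\bigr),$$
with $f_i=f_{i-1}$ if $\chi_i(f)=0$. The centre becomes $x$ as soon as $\chi_i(f)=1$, and then stays there. Put $T(f,x)=f_m$.

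For (b), let $s\in I$ and $w=\zeta^k$, put $g_0=g$, and define in the same way
$$\theta^i_wg_i(\zeta)=(1-s\chi_i(f))\,\theta^i_wg_{i-1}(\zeta)+s\chi_i(f)\,\theta^i_wf(w).$$
Then $s\mapsto g_m$ is the homotopy.

By uniform continuity of the finitely many tubes and their inverses on compact sets, all steps are defined and small when $\varepsilon$ is small, independently of $k$. The last assertion follows from (L2). ∎

**Lemma 2.2.** *If $H$ is a disc lift of $h:P\times I\to X$ and $e\simeq H(\cdot,0)$, then $h$ has a disc lift that starts at $e$ and ends at $H(\cdot,1)$.*

*Proof.* Run through the centre-homotopy on $[0,\delta]$ and through $H$ on $[\delta,1]$. These discs lie in a compact set independent of $\delta$. Their centres equal $h$ at times $0$ and $1$, and converge uniformly to $h$ as $\delta\to0$. Correct the centres by $T$. ∎

## 3. A Riemann–Hilbert lemma in an arbitrary manifold

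In $\mathbb C^n$ the next result is the familiar device of [Po, FG]. In general manifolds the corresponding problem is usually solved only outside a small exceptional subset of the circle, which would not suffice here. The idea of correcting a nearly holomorphic disc by a nonlinear $\bar\partial$-equation goes back to Rosay [Ra].

**Proposition 3.1.** *Let $F(a,\zeta,w)\in X$ be continuous on $P\times\overline\Delta\times\overline\Delta$ and holomorphic in $w$. Suppose that each $u_a=F(a,\cdot,0)$ is an analytic disc. Given $\varepsilon>0$, for all sufficiently large $k$ there is a family $G:P\to\mathcal A_X$ with*
$$G_a(0)=u_a(0),\qquad d\bigl(G_a(\zeta),F(a,\zeta,\zeta^k)\bigr)<\varepsilon\quad(a\in P,\ \zeta\in\overline\Delta).$$

*Proof.* Call a continuous map *regular* if its first derivatives in $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ exist and are jointly continuous in all variables.

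*Step 1: smoothing.* We may replace $F$ by a uniformly close map of the same kind with the same values $F(a,0,0)$. Replacing it by $F(a,r\zeta,w)$ with $r<1$ near $1$, we may assume that the hypotheses hold for $\zeta$ in a larger disc $\Delta'$. Then $u$ is regular.

Choose finitely many open sets $U_i\Subset P\times\Delta'$ such that the discs $F(a,\zeta,\cdot)$, $(a,\zeta)\in\overline U_i$, lie in a tube $\Theta^i$. Choose regular cutoffs $\chi_i(a,\zeta)$ supported in $U_i$, such that the interiors of the sets $\{\chi_i=1\}$ cover $P\times\overline\Delta$. For $i=1,2,\dots$ in turn, write on $U_i$
$$\theta^i_wF(a,\zeta,w)=\theta^i_0u_a(\zeta)+R(a,\zeta,w),\qquad R(a,\zeta,0)=0.$$
Replace $R$ by $(1-\chi_i)R+\chi_iR^*$, where $R^*$ is a mollification of $R$ in $\zeta$, so close to $R$ that the discs stay in all the required tubes. This preserves $u$, holomorphy in $w$, and any regularity already achieved. At the end $F$ is regular near $P\times\overline\Delta$.

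*Step 2: a spray.* Consider vector fields $V(a,\zeta,w,x)\in T_xX$ defined for $x$ within a fixed distance of $F(a,\zeta,w)$. Call $V$ *admissible* if it is regular and holomorphic in $(w,x)$, and $V(a,\zeta,0,x)$ is holomorphic in $(\zeta,x)$. We construct finitely many admissible fields that span $TX$ along $F$.

Take coordinate fields of tubes around some of the discs $u_a$, over a slightly larger disc, and multiply them by cutoffs in $a$. This gives finitely many regular fields $W(a,\zeta,x)$, holomorphic in $(\zeta,x)$, that are defined and span $T_xX$ when $d(x,u_a(\zeta))<\delta$, for some $\delta>0$.

Next choose a regular partition of unity $\chi_i$ on $P\times\overline\Delta$, and tubes $\Theta^i$ around discs $F(a_i,\zeta_i,\cdot)$. Put $\kappa^i_w=\Theta^i_0\circ\theta^i_w$. This map sends $F(a_i,\zeta_i,w)$ to $u_{a_i}(\zeta_i)$. So we may arrange that, for $(a,\zeta)\in\operatorname{supp}\chi_i$ and all $w$, it sends $F(a,\zeta,w)$ to within $\delta/2$ of $u_a(\zeta)$. The fields
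$$\sum_i\chi_i\,(\kappa^i_w)^*W(a,\zeta,\cdot)\qquad\text{and}\qquad w\chi_i\,(\theta^i_w)^*\frac{\partial}{\partial z_l}$$
are admissible. Since $\kappa^i_0$ is the identity, those of the first kind equal $W$ at $w=0$ and span there. Those of the second kind span where $w\ne0$.

List these fields as $V_1,\dots,V_m$. For $t\in\mathbb C^m$ near a small closed ball $|t|\le t_0$, compose their flows:
$$\Phi(a,\zeta,w,t)=\exp(t_1V_1)\circ\cdots\circ\exp(t_mV_m)\bigl(F(a,\zeta,w)\bigr).$$
Then $\Phi$ is regular and holomorphic in $(w,t)$, it equals $F$ at $t=0$, and $\partial_t\Phi$ is surjective. Moreover $\partial_{\bar\zeta}\Phi=0$ when $w=0$, for every $t$.

*Step 3: correction.* Let $L$ be the least-norm right inverse of $\partial_t\Phi$, and put $\beta=-L\,\partial_{\bar\zeta}\Phi\in\mathbb C^m$. In local coordinates $\partial_{\bar\zeta}\Phi$ is holomorphic in $t$. Hence $\beta$ and its real differential $d_t\beta$ are jointly continuous. Both vanish at $w=0$, so
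$$|\beta|+|d_t\beta|\le\mu(|w|)$$
for a bounded nondecreasing function $\mu$ with $\mu(0+)=0$. In particular $\mu_k=\|\mu(|\zeta|^k)\|_{L^3(\Delta)}\to0$.

The operator
$$Jg(\zeta)=\frac1\pi\int_\Delta g(z)\Bigl(\frac1{\zeta-z}+\frac1z\Bigr)\,dA(z)$$
maps $L^3$ into $W^{1,3}\cap C(\overline\Delta)$. It satisfies $\bar\partial Jg=g$, $Jg(0)=0$ and $\|Jg\|_\infty\le C\|g\|_{L^3}$. For large $k$, the map
$$t\longmapsto J\bigl[\beta(a,\zeta,\zeta^k,t(\zeta))\bigr]$$
is therefore a contraction of the ball $\|t\|_\infty\le t_0$ in $C(\overline\Delta,\mathbb C^m)$, uniformly in $a$. Its fixed point $t_a$ depends continuously on $a$, with $t_a(0)=0$ and $\|t_a\|_\infty\le C\mu_k$.

Put $G_a(\zeta)=\Phi(a,\zeta,\zeta^k,t_a(\zeta))$. The chain rule gives
$$\bar\partial G_a=\partial_{\bar\zeta}\Phi+\partial_t\Phi\cdot\beta=0.$$
So $G_a$ is analytic. It has the required centre, and the estimate holds for large $k$. ∎

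**Corollary 3.2.** *Let $u:P\to\mathcal A_X$ and $F:P\times\mathbb T\to\mathcal A$ be families with $cF(a,\zeta)=u_a(\zeta)$. Suppose that for $a$ in a closed set $Q$, the disc $u_a$ is constant and $F(a,\zeta)=e_a$ is independent of $\zeta$. Then there are $k$ and a family $G:P\to\mathcal A$ with $cG_a=u_a(0)$ and $G|_Q\simeq e^{(k)}$.*

*Proof.* Choose $r_0<1$ near $1$ and a continuous $\chi:I\to I$ that is $0$ on $[0,r_0]$ and $1$ near $1$. For $\omega\in\mathbb T$ put
$$\widetilde F(a,r\omega,w)=\begin{cases}T\bigl(F(a,\omega),u_a(r\omega)\bigr)(\chi(r)w),&r\ge r_0,\\ u_a(r\omega),&r\le r_0.\end{cases}$$
Apply Proposition 3.1 to $\widetilde F$. On $\mathbb T$, the map $\widetilde F(a,\zeta,\zeta^k)$ has the lift $\partial F(a,\zeta)(\zeta^k)$, which lies in a compact subset of $D$ independent of $k$. So $G$ is a family in $\mathcal A$ if the approximation is close enough.

For $a\in Q$ we have $\widetilde F(a,\zeta,\zeta^k)=e_a(\chi(|\zeta|)\zeta^k)$, whose uniform distance from $e_a^{(k)}$ tends to $0$. Lemma 2.1(b) completes the proof. ∎

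## 4. Gluing disc lifts

**Proposition 4.1.** *Let $h:P\times I\to X$ be continuous and let $e$ be a disc lift of $h(\cdot,0)$. Let $P_1,\dots,P_m$ be closed sets whose interiors cover $P$, and let $H_i$ be a disc lift of $h|_{P_i\times I}$ starting at $e|_{P_i}$. Let $Q\subset P$ be closed and disjoint from all overlaps $P_i\cap P_l$, $i\ne l$. The maps $e$ and $H_i$ together define a disc lift $E$ on*
$$R=(P\times\{0\})\cup(Q\times I).$$
*Then there are $k$ and a disc lift $H$ of $h$ on $P\times I$ with $H|_R\simeq E^{(k)}$.*

*Proof.* Choose a partition of unity $\lambda_i$ with $\operatorname{supp}\lambda_i\subset P_i$, and put $s_i=\lambda_1+\dots+\lambda_i$ and $s_0=0$. Choose a continuous $\nu:P\to I$ that is $0$ on $Q$ and $1$ on all overlaps. For small $\alpha>0$ define, with principal branches,
$$\phi_a(\zeta)=\prod_{i=1}^m\bigl(1-\nu(a)e^{-2\pi\mathrm i s_i(a)}\zeta\bigr)^\alpha,\qquad \tau_a=\min(|\phi_a|,1).$$
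These functions are continuous on $P\times\overline\Delta$, and $\phi_a$ is holomorphic with $\phi_a(0)=1$. Since $|\phi_a|\le2^{m\alpha}$ and $|\arg\phi_a|\le m\alpha\pi/2$,
$$\sup_{P\times\overline\Delta}|\phi_a-\tau_a|\to0\qquad(\alpha\to0).\tag{1}$$

The closed sets
$$C_i=\{(a,e^{2\pi\mathrm i s}):a\in P_i,\ s_{i-1}(a)\le s\le s_i(a)\}$$
cover $P\times\mathbb T$. If $(a,\zeta)$ lies in two of them, then $\nu(a)=1$ and $\zeta$ is one of the points $e^{2\pi\mathrm i s_i(a)}$, so $\tau_a(\zeta)=0$. All the $H_i$ start at $e$. Therefore
$$F'(a,t,\zeta)=H_i\bigl(a,t\tau_a(\zeta)\bigr),\qquad(a,\zeta)\in C_i,$$
defines a continuous map $P\times I\times\mathbb T\to\mathcal A$. Its centre is $h(a,t\tau_a(\zeta))$. Its values lie in the compact set $K=\bigcup_iH_i(P_i\times I)$, which does not depend on $\alpha$.

We now approximate these centres by analytic discs. By Grauert's theorem [G], we may regard $X$ as a closed real analytic submanifold of some $\mathbb R^N$. The nearest point retraction is a real analytic map into the complex manifold $X$. It therefore extends to a holomorphic map $\Lambda:U\to X$ on a neighbourhood $U$ of $X$ in $\mathbb C^N$, with $\Lambda(x)=x$ for $x\in X$.

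Let $B(a,\cdot)$ be the Bernstein polynomial of $h(a,\cdot):I\to\mathbb R^N$, of a degree so high that $|B-h|<\eta$ on $P\times I$. By (1), for small $\alpha$ the argument of $\Lambda$ in
$$u_{a,t}(\zeta)=\Lambda\bigl(B(a,t\phi_a(\zeta))-B(a,t)+h(a,t)\bigr)$$
is within $3\eta$ of $h(a,t\tau_a(\zeta))$ for all $\zeta\in\overline\Delta$. So for small $\eta$, $u$ is a family of analytic discs with $u_{a,t}(0)=h(a,t)$, and
$$F(a,t,\zeta)=T\bigl(F'(a,t,\zeta),u_{a,t}(\zeta)\bigr),\qquad\zeta\in\mathbb T,$$
is defined, where $T$ is associated with $K$.

If $t=0$ or $a\in Q$, then $u_{a,t}\equiv h(a,t)$ and $F(a,t,\zeta)=E(a,t)$. Apply Corollary 3.2 with parameter space $P\times I$ and closed subset $R$. ∎

**Corollary 4.2.** *If $H_1,H_2:I\to\mathcal A$ are disc lifts of the same path and $H_1(0)\simeq H_2(0)$, then $H_1(1)^{(k)}\simeq H_2(1)^{(k)}$ for some $k$.*

*Proof.* By Lemma 2.2 we may assume $H_1(0)=H_2(0)$. Apply Proposition 4.1 with $P=I$, $P_1=[0,\frac23]$, $P_2=[\frac13,1]$, $Q=\{0,1\}$, and data independent of $a$. Then $a\mapsto H(a,1)$ is a centre-homotopy whose ends are centre-homotopic to $H_1(1)^{(k)}$ and $H_2(1)^{(k)}$. ∎

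## 5. The pseudoconvex hull

For $f,g\in\mathcal A^0$ write $f\sim g$ if $f^{(k)}\simeq g^{(l)}$ for some $k,l\ge1$. This is an equivalence relation. Let $Z=\mathcal A^0/{\sim}$ with the quotient topology. Write $[f]$ for the class of $f$, and put $q[f]=f(0)$. Constant discs give a map $\iota:D\to Z$.

**Lemma 5.1.** *The map $q:Z\to X$ makes $Z$ a domain over $X$.*

*Proof.* The space $Z$ is connected. That $q$ is a local homeomorphism is proved as in [LP]. Let $f\sim g$, and let $\mu_s$ be a centre-homotopy from $f^{(k)}$ to $g^{(l)}$. Suppose $f'$ and $g'$ are near $f$ and $g$ and have a common centre $x$. Then $T(\mu_s,x)$ is a centre-homotopy. Its initial disc shares a box with $f'^{(k)}$, and its final disc shares a box with $g'^{(l)}$. So $f'\sim g'$.

Since $c$ is open, it follows that the saturation of an open set is open. Thus the quotient map is open. The map $q$ is continuous and open, and it is injective on the image of each box. So it is a local homeomorphism. Local sections of $c$ now give local sections of the quotient map.

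To prove that $Z$ is Hausdorff, suppose that $[f_1]$ and $[f_2]$ cannot be separated. They have the same centre $x$. Choose sections $\sigma_i$ of $c$ through $f_i$ over a ball $U$ around $x$. The open sets $[\sigma_i(U)]$ meet, so $\sigma_1(y)\sim\sigma_2(y)$ for some $y\in U$. After replacing the sections by powers, $\sigma_1(y)\simeq\sigma_2(y)$. Corollary 4.2, applied along a path from $y$ to $x$ in $U$, gives $f_1\sim f_2$. ∎

By the Poincaré–Volterra theorem, $Z$ is second countable.

**Lemma 5.2.** *Let $\tilde h:P\times I\to Z$ and $e:P\to\mathcal A^0$ be continuous, with $[e]=\tilde h(\cdot,0)$. Then for some $k$ the map $h=q\tilde h$ has a disc lift starting at $e^{(k)}$.*

*Proof.* By (L1), any disc lift $H$ starting at a power of $e$ satisfies $[H]=\tilde h$.

First let $P$ be a point. Using local sections, choose a subdivision $0=t_0<\dots<t_N=1$ and paths $H_i:[t_{i-1},t_i]\to\mathcal A^0$ with $[H_i]=\tilde h$. Suppose a disc lift $H$ starting at a power of $e$ has been constructed on $[0,t_{i-1}]$. Then $H(t_{i-1})\sim H_i(t_{i-1})$. Replace $H$ and $H_i$ by powers so that these two discs are centre-homotopic. Lemma 2.2 then extends $H$ to $[0,t_i]$.

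In general, for each $b\in P$ this gives a disc lift $H^b$ of $h(b,\cdot)$ starting at some $e_b^{(k_b)}$. For $a$ in a small closed neighbourhood $P_b$ of $b$, the discs $T(H^b(t),h(a,t))$ form a disc lift whose initial family shares a box with $e^{(k_b)}|_{P_b}$. By Lemma 2.2 we may make it start at $e^{(k_b)}|_{P_b}$.

Choose finitely many $P_b$ whose interiors cover $P$. Take powers so that all the exponents $k_b$ become equal. Now apply Proposition 4.1 with $Q=\emptyset$, followed by Lemma 2.2. ∎

**Proposition 5.3.** *The domain $Z$ is the pseudoconvex hull of $D$.*

*Proof.* Let $f_t$ be a path in $\mathcal A_X$, with a lift $\psi$ to $Z$ over $(\{0\}\times\overline\Delta)\cup(I\times\mathbb T)$. Precede the path by the discs $f_0(r\,\cdot)$, $0\le r\le1$. By uniqueness of lifts we may thus assume that $\psi(0,\cdot)$ is a constant $[e]$. Lemma 5.2 gives $H:\mathbb T\times I\to\mathcal A$ with $cH(\zeta,t)=f_t(\zeta)$ and $H(\zeta,0)=e^{(k)}$.

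Fix $b\in\Delta$ and an automorphism $m$ of $\Delta$ with $m(0)=b$. Apply Corollary 3.2 with
$$P=I,\qquad Q=\{0\},\qquad u_t=f_t\circ m,\qquad F(t,\zeta)=H(m(\zeta),t).$$
We obtain a path $G_t$ with centres $f_t(b)$, whose initial disc is centre-homotopic to a power of $e$. So $G_t\in\mathcal A^0$, and $[G_t]$ is a lift of $t\mapsto f_t(b)$ starting at $[e]$. For $b\in\mathbb T$, such a lift is given by $\psi$. By (L1) these lifts form a continuous extension of $\psi$. Thus $Z$ is pseudoconvex.

Now let $g:D\to Y$ be a map over $X$ into a pseudoconvex domain. Join $f\in\mathcal A^0$ to a constant disc and apply the continuity principle. We obtain a lift $\tilde f:\overline\Delta\to Y$ with boundary values $g\circ\partial f$. It is unique by (L1) and depends continuously on $f$ by (L2). The point $\tilde f(0)$ is unchanged by taking powers. It is also unchanged by centre-homotopies, because $Y\to X$ has discrete fibres. Hence $[f]\mapsto\tilde f(0)$ is the required factorization. ∎

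From now on we write $Z=\widehat D$.

**Lemma 5.4.** *The pseudoconvex hull of $D$, regarded as a domain over $\widehat D$, is $\widehat D$.*

*Proof.* Suppose $\iota$ factors through a pseudoconvex domain $Y\to\widehat D$. Applying the continuity principle twice shows that $Y$ is pseudoconvex over $X$. So $D\to Y$ factors through a map $\widehat D\to Y$ over $X$. The composite $\widehat D\to Y\to\widehat D$ fixes $\iota(D)$, so it is the identity by (L1). ∎

## 6. Proofs of Theorems A and B

### Theorem A, (1) ⇒ (2)

*Reduction.* The metrizable Banach manifold $\mathcal A$ is an absolute neighbourhood retract [Pa]. So $f|_Q$ extends to a family in $\mathcal A$ on a neighbourhood of $Q$. After shrinking the neighbourhood and applying $T$, this extension has the same centres as $f$ and is uniformly close to $f$. Interpolating along short geodesics with a cutoff in $a$, we may assume that $f(Q')\subset\mathcal A$ for a closed neighbourhood $Q'$ of $Q$.

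It now suffices to find a centre-homotopy $f^s$ in $\mathcal C$ with
$$f^0=f,\qquad f^1(P)\subset\mathcal A,\qquad f^s(Q')\subset\mathcal A.\tag{2}$$
Indeed, if $\chi:P\to I$ is $0$ on $Q$ and $1$ outside $Q'$, then $f_a^{s\chi(a)}$ is the homotopy required in the theorem.

*A continuous model.* Consider $f_a(r\omega)$, for $(a,\omega)\in P\times\mathbb T$, as a homotopy with $r$ decreasing from $1$ to $0$. Since $\widehat D\to X$ is a covering, it lifts to $\widehat D$ starting at $\iota(\partial f_a(\omega))$. Constant discs equal their powers. So Lemma 5.2 gives a family $H(a,\omega,r)\in\mathcal A$ with centres $f_a(r\omega)$, such that $H(a,\omega,1)$ is the constant disc at $\partial f_a(\omega)$. Put
$$F(a,r,\zeta,w)=H\bigl(a,\zeta/|\zeta|,r|\zeta|\bigr)(|\zeta|w),\qquad F(a,r,0,w)=f_a(0).$$
This map is continuous and holomorphic in $w$, and $F(a,r,\zeta,0)=f_a(r\zeta)$.

The continuous discs
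$$m_{a,r}(\zeta)=F(a,r,\zeta,\zeta^k),\qquad \partial m_{a,r}(\zeta)=\partial H(a,\zeta,r)(\zeta^k),$$
belong to $\mathcal C$ and have centres $f_a(0)$. Their images and boundary lifts lie in compact sets independent of $k$.

Moreover $\partial m_{a,1}=\partial f_a$, and $m_{a,1}\to f_a$ uniformly as $k\to\infty$. Indeed, for $|\zeta|$ near $1$ the disc $H(a,\zeta/|\zeta|,|\zeta|)$ is nearly constant, and elsewhere $\zeta^k\to0$ uniformly. For large $k$, extend $m$ to $1\le r\le2$ by the short geodesic homotopy ending at $m_{a,2}=f_a$.

*Correction.* On the closed set $R=(P\times\{0,2\})\cup(Q'\times[0,2])$ define a family $g$ of discs with centres $f_a(0)$ as follows.

- On $(P\times\{0\})\cup(Q'\times I)$ the disc $\zeta\mapsto f_a(r\zeta)$ is analytic. Let $g$ be an analytic approximation of $m$ given by Proposition 3.1.
- On $Q'\times[1,2]$, let $g$ be a short analytic centre-homotopy from $g_{a,1}$ to $f_a$, given by Lemma 2.1(b).
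- On $P\times\{2\}$, let $g=f$.

For large $k$ we can make $g$ as close to $m|_R$ as we wish. Write $g=\exp_mv$, using the Riemannian exponential map. Here $v$ is a small continuous section of $m^*TX$ over $R\times\overline\Delta$ that vanishes at $\zeta=0$. Extend $v$ by zero over $P\times[0,2]\times\{0\}$. Then extend it by Tietze's theorem over $P\times[0,2]\times\overline\Delta$ without increasing its supremum.

By (L2), $\exp_mv$ is a family in $\mathcal C$. As $r$ decreases from $2$ to $0$, it is a centre-homotopy satisfying (2). ∎

### Theorem A, the remaining assertions

For (2) ⇒ (3), let $h:P\times I\to X$ be continuous and let $e$ be a disc lift of $h(\cdot,0)$. For $\omega\in\mathbb T$ put
$$f_{a,t}(r\omega)=\begin{cases}h(a,t-2r),&r\le t/2,\\ e_a\bigl(\tfrac{2r-t}{2-t}\,\omega\bigr),&r\ge t/2,\end{cases}\qquad\partial f_{a,t}=\partial e_a.$$
This is a lift of $h$ to $\mathcal C$ starting at $e$. Deform it into $\mathcal A$ relative to $P\times\{0\}$, keeping the centres fixed.

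For (3) ⇒ (1), every path in $X$ lifts to $\mathcal A^0$, hence to $\widehat D$, with any prescribed initial point. A local homeomorphism of connected manifolds with this property is a covering.

The weak homotopy equivalences follow from statement 2 with $P$ a ball and $Q$ its boundary. ∎

### Theorem B

By the proof of Proposition 5.3, $f\mapsto\tilde f$ is a homeomorphism from $\mathcal A^0$ onto the corresponding space for $\iota:D\to\widehat D$. By (L1), $\tilde f(0)=[f]$. Lemma 5.4 and Theorem A therefore show that the quotient map $\mathcal A^0\to\widehat D$ is a Serre fibration.

It remains to show that $\sim$ is centre-homotopy. Join a constant disc to $f\in\mathcal A^0$ by a path $f_t$. The paths $f_t$ and $f_t^{(k)}$ have the same initial point and the same projection to $\widehat D$. In a Serre fibration, two such paths end in the same path component of a fibre. Thus $f\simeq f^{(k)}$ for every $k$, and $\sim$ coincides with $\simeq$. ∎

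## 7. Proof of Theorem C

Put $X=\widehat D$, with maps $p:D\to X$ and $q:X\to M$. Write $\mathcal D=\mathcal F(D)$, $\mathcal X=\mathcal F(X)$ and $y_0=p\circ x_0$. By Lemma 5.4, Theorem A applies to $p$.

Embed the Stein manifold $X$ properly and holomorphically in $\mathbb C^N$. Choose a pseudoconvex neighbourhood $\Omega$ of $X$ with a holomorphic retraction $\rho:\Omega\to X$ [DG].

Let $E$ be the Banach space of maps $S\to\mathbb C^N$ of the given class that vanish on $A$. It is dense in its continuous counterpart $E^0$. Let $\mathcal U$ be the component of $y_0$ in $\{y\in y_0+E:y(S)\subset\Omega\}$. Composition with $\rho$ is a holomorphic retraction $\rho_*:\mathcal U\to\mathcal X$.

The regularity classes are local on $S$. So if a family of maps is continuous in the given class, any jointly continuous lift through a local biholomorphism is again continuous in that class.

### (a) Extension

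Let $F$ be holomorphic on $\mathcal D$, and let $F_0$ be the germ it defines on $\mathcal X$ at $y_0$. We use the method of sliding discs, as in [L1, §3].

Let $\mathbf A$ be the affine Banach space of analytic discs in $y_0+E$. Let $\mathcal B$ be the space of pairs $(\xi,\gamma)$, where $\xi\in\mathbf A$ takes values in $\mathcal U$ and $\gamma:\mathbb T\to\mathcal D$ is a continuous lift of $\rho_*\xi|_{\mathbb T}$. The projection $\mathcal B\to\mathbf A$ is a local homeomorphism, and
$$\widehat F(\xi,\gamma)=\int_0^1F\bigl(\gamma(e^{2\pi\mathrm i s})\bigr)\,ds$$
is holomorphic on $\mathcal B$. Let $\mathcal B^0$ be the component of the constant pair $(y_0,x_0)$.

Near that pair, the mean value property gives $\widehat F=F_0(\rho_*\xi(0))$. So the derivative of $\widehat F$ in any direction $v$ with $v(0)=0$ vanishes there. By the identity theorem it vanishes on all of $\mathcal B^0$. Near each point of $\mathcal B^0$, therefore, $\widehat F$ is a holomorphic function of $\xi(0)$ alone. Along a path in $\mathcal B^0$ from $(y_0,x_0)$, these germs continue $F_0\circ\rho_*$ analytically along the path of centres.

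We claim that every path $y_t$ in $\mathcal X$ starting at $y_0$ is such a path of centres. For $(s,t)\in S\times I$ consider the continuous disc
$$\zeta\longmapsto y_{t(1-|\zeta|)}(s),$$
with constant boundary lift $x_0(s)$. Its centre is $y_t(s)$, and it is constant when $t=0$ or $s\in A$. Theorem A gives a family $g_{s,t}\in\mathcal A$ with the same centres, equal to the constant disc at $x_0(s)$ when $t=0$ or $s\in A$.

The formula $v_t(\zeta)(s)=g_{s,t}(\zeta)-y_t(s)$ defines a path of analytic discs in $E^0$ with $v_t(0)=0$ and $v_0=0$. By Fejér's theorem and the density of $E$, it can be uniformly approximated by
$$v'_t(\zeta)=\sum_{i=1}^mb_i(t)\zeta^i,\qquad b_i:I\to E\text{ continuous},\quad b_i(0)=0.$$
If the approximation is close enough, $\xi_t=y_t+v'_t$ takes values in $\mathcal U$. By (L2), the maps $\rho_*\xi_t(\zeta)$, $\zeta\in\mathbb T$, have lifts $\gamma_t(\zeta):S\to D$ near $s\mapsto\partial g_{s,t}(\zeta)$. These lifts are continuous in $(t,\zeta)$ in the given class. They equal $x_0$ on $A$ and for $t=0$, so they lie in $\mathcal D$. The path $(\xi_t,\gamma_t)$ proves the claim.

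Thus $F_0$ continues along every path in $\mathcal X$ from $y_0$, and so defines a holomorphic map on the universal covering. Continuation along the image of a loop in $\mathcal D$ returns to $F_0$. Hence this map is $\Gamma$-invariant and descends to the required $\widetilde F$ on $\mathcal E$.

### (b) Separation

We use the solution of the Levi problem by Hervier [H] and Schottenloher [S]; see also [M]. It says that a pseudoconvex Riemann domain over a Banach space with a Schauder basis is the domain of existence of a holomorphic function. Here pseudoconvex means that minus the logarithm of the boundary distance is plurisubharmonic.

Holomorphic functions separate the points of such a domain: linear forms separate different fibres, and the directional derivatives of that function separate points in one fibre. Separation also holds over any separable Banach space with the bounded approximation property. Indeed, such a space is complemented in a space with a basis [Pe], and we may take the product of the domain with a complement.

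First take the class $C^0$. The space $E^0$ is separable, and partitions of unity show that it has the bounded approximation property. If $v$ is a continuous plurisubharmonic exhaustion of $\Omega$, then $y\mapsto\max_Sv\circ y$ is plurisubharmonic on $\mathcal U$ and tends to infinity at every boundary point. So $\mathcal U$ is pseudoconvex.

Pull back $\mathcal E\to\mathcal X$ by $\rho_*$. This gives a covering of $\mathcal U$ that contains $\mathcal E$. Balls are simply connected, so its boundary distance is the pullback of that of $\mathcal U$. It is therefore pseudoconvex, and its holomorphic functions separate the points of $\mathcal E$.

For another class, let $\mathcal X^0$ be the continuous counterpart of $\mathcal X$. We claim that $\pi_1\mathcal X\to\pi_1\mathcal X^0$ is injective. Suppose a loop in $\mathcal X$ bounds $L:\overline\Delta\to\mathcal X^0$. Extend the loop to a continuous $L_1:\overline\Delta\to y_0+E$. Approximate $L-L_1$ uniformly by a continuous $L_2:\overline\Delta\to E$ vanishing on $\mathbb T$. Then $\rho_*(L_1+L_2)$ contracts the loop in $\mathcal X$.

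Consequently $\mathcal E$ maps holomorphically and injectively into the covering of $\mathcal X^0$ corresponding to the image of $\Gamma$. The argument for $C^0$ applies to any connected covering of $\mathcal X^0$, so (b) follows.

### (c) Maximality

Let $\Pi:\mathcal R\to\mathcal F(M)$ be the projection. For each $s\in S$, the map $x\mapsto p(x(s))\in\mathbb C^N$ on $\mathcal D$ extends to a holomorphic map $e_s:\mathcal R\to\mathbb C^N$. By the identity theorem,
$$e_s(\mathcal R)\subset X,\qquad q(e_s(r))=\Pi(r)(s).$$

Let $r_t$ be a path in $\mathcal R$ starting at $j'(x_0)$. By (L1), $y_t(s)=e_s(r_t)$ is jointly continuous. So $y_t$ is a path in $\mathcal X$ lifting $\Pi(r_t)$. Lift it to a path $\tilde y_t$ in $\mathcal E$ starting at $j(x_0)$.

Let $\widetilde F$ be a holomorphic function on $\mathcal E$, and let $F^{\mathcal R}$ be the extension of $\widetilde F\circ j$ to $\mathcal R$. Uniqueness of analytic continuation along $\Pi(r_t)$ gives $\widetilde F(\tilde y_1)=F^{\mathcal R}(r_1)$. By (b), $\tilde y_1$ depends only on $r_1$.

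The map $r_1\mapsto\tilde y_1$ is locally $\Pi$ followed by a local inverse of $\mathcal E\to\mathcal F(M)$. Its composite with $j'$ is $j$. ∎

## 8. Proof of Theorem D

We combine Theorem A with the method of [FG] for pushing discs to the boundary.

Let $\psi$ be a strongly plurisubharmonic defining function for $\Omega$ on a neighbourhood of $\overline\Omega$. Near $\partial\Omega$ let $\mathcal H=\ker\partial\psi$, a complex vector bundle of positive rank. The Levi polynomial provides constants $C\ge1$, $\delta>0$ and a continuous map $\varphi$ with the following properties; see [L1, Lemma 4.2 and its proof]. It is defined for $v\in\mathcal H_z$ with $|\psi(z)|\le\delta$ and $|v|^2\le\delta$, it is holomorphic in $v$, and
$$d(\varphi(v),z)\le C|v|,\qquad C^{-1}|v|^2\le\psi(\varphi(v))-\psi(z)\le C|v|^2.\tag{3}$$

For small $\delta$, the set $D=\{-\delta<\psi<0\}$ is a collar. It is connected, since a Stein manifold of dimension at least $2$ has one end. Its envelope of holomorphy is $\Omega$ by the Hartogs–Serre theorem. So Theorem A applies to the spaces $\mathcal A\subset\mathcal C$ associated with $D\subset\Omega$.

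Let $\mathcal C'$ be the space of continuous maps $(\overline\Delta,\mathbb T)\to(\overline\Omega,D\cup\partial\Omega)$. Let $\mathcal A'\subset\mathcal C'$ consist of the analytic discs with centre in $\Omega$. By the maximum principle these discs map $\Delta$ into $\Omega$, and $\mathcal P\subset\mathcal A'$.

Deforming along the collar shows that the inclusions into $\mathcal C'$ of $\mathcal C$, and of the space of continuous maps $(\overline\Delta,\mathbb T)\to(\overline\Omega,\partial\Omega)$, are homotopy equivalences. Shrinking a compact family by $f\mapsto f(r\,\cdot)$, with $r$ near $1$, shows that $\mathcal A\hookrightarrow\mathcal A'$ is a weak equivalence. Hence $\mathcal A'\hookrightarrow\mathcal C'$ is a weak equivalence.

It remains to deform any family $f:P\to\mathcal A'$, where $P$ is a cube and $f(\partial P)\subset\mathcal P$, into $\mathcal P$ relative to $\partial P$. Shrinking by a factor $r(a)$ that equals $1$ exactly on $\partial P$, we may assume $f(\operatorname{int}P)\subset\mathcal A$. Put
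$$m=\max_{P\times\mathbb T}|\psi\circ f|<\delta.$$

**Claim.** There is a centre-homotopy in $\mathcal A'$ relative to $\partial P$, moving points by at most $C\sqrt m$, to a family of the same kind whose maximum is at most $\bigl(1-\frac1{4C^2}\bigr)m$.

The set $L=\{a:\max_{\mathbb T}|\psi\circ f_a|\ge m/2\}$ is compact in $\operatorname{int}P$. Choose a cube $P'\subset\operatorname{int}P$ whose interior contains $L$. The complex bundle $f^*\mathcal H$ is trivial near $P'\times\mathbb T$, because this set is homotopy equivalent to a circle. So it has a continuous section $v(a,\zeta)$, supported near $P'\times\mathbb T$, with
$$|v|^2\le \frac m{2C}\ \text{ everywhere},\qquad |v|^2=\frac{|\psi\circ f|}{2C}\ \text{ on }P'\times\mathbb T.$$

Put $F(a,s,\zeta,w)=\varphi(sw\,v(a,\zeta))$ for $s\in I$, and $F=f_a(\zeta)$ off the support of $v$. By (3), $F$ is within $C\sqrt{m/2}$ of $f_a(\zeta)$. For $\zeta\in\mathbb T$, (3) also gives
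$$\psi\circ f\le\psi\circ F\le\tfrac12\,\psi\circ f<0,\qquad\text{and}\qquad|\psi\circ F|\le\Bigl(1-\frac1{2C^2}\Bigr)m\quad\text{if }s=|w|=1.$$

Apply Proposition 3.1 in a neighbourhood of $\overline\Omega$, with parameter space $P'\times I$. Join $f$ to the resulting discs at $s=0$ by Lemma 2.1(b). We obtain a centre-homotopy $f^s$ of $f|_{P'}$ that satisfies the same estimates up to an arbitrarily small error. By compactness and the maximum principle it lies in $\mathcal A$.

Let $\chi:P\to I$ be supported in $\operatorname{int}P'$ and equal to $1$ on $L$. Then $f_a^{s\chi(a)}$, extended by $f_a$ outside $P'$, proves the claim.

Iterate the claim. The maxima decrease geometrically, so the sizes of the homotopies are summable. Their concatenation converges uniformly to a homotopy relative to $\partial P$. Its final discs are analytic, have centres in $\Omega$, and have boundaries in $\partial\Omega$. They therefore belong to $\mathcal P$. ∎

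## References

[AI] M. Anakkar, S. Ivashkovich, *Loop spaces as Hilbert–Hartogs manifolds*, arXiv:1910.13898.

[An] M. Anakkar, *Complex manifolds of Sobolev mappings and a Hartogs-type theorem in loop spaces*, arXiv:2203.13863.

[DG] F. Docquier, H. Grauert, *Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten*, Math. Ann. 140 (1960), 94–123.

[DP] D. Dharmasena, E. A. Poletsky, *Fundamental group and analytic disks*, arXiv:1708.04530.

[F] F. Forstnerič, *Manifolds of holomorphic mappings from strongly pseudoconvex domains*, Asian J. Math. 11 (2007), 113–126.

[FG] F. Forstnerič, J. Globevnik, *Discs in pseudoconvex domains*, Comment. Math. Helv. 67 (1992), 129–145.

[G] H. Grauert, *On Levi's problem and the imbedding of real-analytic manifolds*, Ann. of Math. 68 (1958), 460–472.

[Gr] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[H] Y. Hervier, *Sur le problème de Levi pour les espaces étalés banachiques*, C. R. Acad. Sci. Paris 275 (1972), 821–824.

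[J] B. Jöricke, *Envelopes of holomorphy and holomorphic discs*, Invent. Math. 178 (2009), 73–118; arXiv:0811.0140.

[L1] L. Lempert, *Analytic continuation in mapping spaces*, arXiv:0808.1711.

[L2] L. Lempert, *Holomorphic functions on (generalised) loop spaces*, Math. Proc. R. Ir. Acad. 104A (2004), 35–46.

[L3] L. Lempert, *Aron–Berner-type extension in complex Banach manifolds*, arXiv:2303.12047.

[LP] F. Lárusson, E. A. Poletsky, *Plurisubharmonic subextensions as envelopes of disc functionals*, arXiv:1201.5875.

[M] J. Mujica, *Complex Analysis in Banach Spaces*, North-Holland, 1986.

[Pa] R. S. Palais, *Homotopy theory of infinite dimensional manifolds*, Topology 5 (1966), 1–16.

[Pe] A. Pełczyński, *Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis*, Studia Math. 40 (1971), 239–243.

[Po] E. A. Poletsky, *Holomorphic currents*, Indiana Univ. Math. J. 42 (1993), 85–144.

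[Ra] J.-P. Rosay, *Approximation of non-holomorphic maps, and Poletsky theory of discs*, J. Korean Math. Soc. 40 (2003), 423–434.

[Ro] H. Rossi, *On envelopes of holomorphy*, Comm. Pure Appl. Math. 16 (1963), 9–17.

[S] M. Schottenloher, *The Levi problem for domains spread over locally convex spaces with a finite dimensional Schauder decomposition*, Ann. Inst. Fourier 26 (1976), no. 4, 207–237.
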